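\documentclass[11pt]{amsart}
\usepackage{amssymb,latexsym}

\title[Proper mappings between rigid polynomial domains]{A classification theorem for proper holomorphic mappings between rigid polynomial domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\pa}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]


\begin{document}
\keywords{proper mapping, rigid polynomial domain, equivalence problem, algebraicity}
\subjclass{Primary 32H35; Secondary 32H40, 32V40}

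\begin{abstract}
Let $P,Q$ be plurisubharmonic polynomials on $\C^n$, one of which is strictly plurisubharmonic at some point. We show that every proper holomorphic mapping from $\{\im w>P(z)\}$ to $\{\im w>Q(z)\}$ is a triangular polynomial mapping followed by an automorphism of the target. This solves the equivalence problem for these domains in all dimensions, with no assumption of homogeneity or finite type. The proof rests on a version of Webster's algebraicity theorem for unbounded domains in which nothing is assumed about the boundary values of the mapping.
\end{abstract}
\maketitle

\section{Introduction}

\noindent A real polynomial $P$ on $\C^n$, $n\ge1$, defines the rigid polynomial domain
\[
D_P=\{(z,w)\in\C^n\times\C:\ \im w>P(z)\}.
\]
It is pseudoconvex exactly when $P$ is plurisubharmonic. Such domains are the models produced by the scaling method, and the equivalence problem asks when two of them are biholomorphic. For pseudoconvex models of finite type, Coupet and Pinchuk \cite{CP} proved that proper mappings are algebraic, and they solved the equivalence problem in the weighted homogeneous case. The case $n=1$ was studied in \cite{O} and \cite{CC}. As far as we know, the problem has remained open for $n\ge2$ and non-homogeneous $P$, even under the finite type assumption. We solve it, and describe the proper mappings as well. Put $T=\pa/\pa w$, and call a mapping {\it triangular} if it has the form
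\begin{equation}\label{tri}
F(z,w)=(\varphi(z),\ \kappa w+h(z)),
\end{equation}
where $\varphi:\C^n\to\C^n$ is a proper polynomial mapping, $h$ is a holomorphic polynomial and $\kappa>0$. It maps $D_P$ properly onto $D_Q$ if and only if
\begin{equation}\label{PQ}
Q\circ\varphi=\kappa P+\im h .
\end{equation}

\begin{theorem}\label{main}
Let $P,Q$ be plurisubharmonic polynomials on $\C^n$, at least one of which is strictly plurisubharmonic at some point. Let $f:D_P\to D_Q$ be a proper holomorphic mapping. Then one of the following holds:
\begin{itemize}
\item[(i)] $f$ is triangular;
\item[(ii)] there is a complete polynomial vector field $X$ on $D_Q$ such that $T$, $X$ and $[T,X]$ span a copy of $\mathfrak{sl}_2(\R)$, and $f=\alpha\circ F$, where $F:D_P\to D_Q$ is a proper triangular mapping and $\alpha\in\operatorname{Aut}(D_Q)$ lies in the group generated by the flows of $T$ and $X$.
\end{itemize}
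\end{theorem}

\noindent We make three comments. First, case (ii) occurs: take $P=Q=|z|^2$ and $f=(z/w,-1/w)$. Second, the hypothesis holds for all pseudoconvex models of finite type, but it is much weaker than finite type. It allows $P=|z_1|^2+|z_1z_2|^2$, for which both $D_P$ and its boundary contain complex lines. Third, the hypothesis cannot be omitted. For $P=|z_1|^2$ on $\C^2$, the mapping $(z_1,z_2^3-3wz_2,w)$ is a proper self-mapping of $D_P$. Its branch locus is not invariant under real translations in $w$, so it is not of the form $\alpha\circ F$. We do not classify the mappings between everywhere degenerate models.\\

\noindent The main obstacle is to show that $f$ is algebraic. By Webster's theorem \cite{W}, it is enough to extend $f$ across one Levi nondegenerate boundary point. For bounded domains with smooth boundaries, extension was proved in \cite{DF} when both boundaries are algebraic, in \cite{Sh} when the source is real analytic and the target is algebraic, and recently in \cite{E} when both are real analytic. In our situation there need be no bounded realization. It is not even clear that $f$ has a single finite cluster value at a strongly pseudoconvex point, and this is where the local continuity theorems of \cite{FR} and \cite{B} begin. The following theorem removes this obstacle, and it is not limited to rigid domains.

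\begin{theorem}\label{alg}
Let $f:D\to D'$ be a proper holomorphic mapping between domains in $\C^N$, $N\ge2$. Suppose that one of the domains is semialgebraic, and that the boundary of the other coincides, near one of its points, with a smooth Levi nondegenerate real algebraic hypersurface. Then $f$ is algebraic.
\end{theorem}

\noindent Neither domain has to be bounded, hyperbolic or pseudoconvex, and the semialgebraic one may have arbitrary boundary singularities. Some nondegeneracy is needed, as a biholomorphism from the bidisc onto the product of a disc and a square shows.\\

\noindent Theorem \ref{main} has the following consequences.

\begin{theorem}\label{cons}
Let $P,Q$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] $D_P$ and $D_Q$ are biholomorphic if and only if \eqref{PQ} holds for some polynomial automorphism $\varphi$ of $\C^n$, some polynomial $h$ and some $\kappa>0$.
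\item[(b)] Every proper holomorphic self-mapping of $D_P$ is an automorphism.
\item[(c)] Every proper holomorphic mapping $D_P\to D_Q$ is triangular, unless $Q-2\re(VQ)$ is pluriharmonic for some holomorphic polynomial vector field $V$ on $\C^n$.
\end{itemize}
\end{theorem}

\noindent For models of finite type, (b) is due to Coupet and Ourimi \cite{CO}, who also described the branch locus of a proper mapping in that case.

\section{Notation and Preliminaries}

\noindent Let $\Omega\subset\C^N$ be a domain. Suppose that in a small ball $B$ about a point $a$, the set $\pa\Omega$ is a smooth real analytic hypersurface $M$ that divides $B$ into two components. A component $U$ that is contained in $\Omega$ is called a {\it side} of $\Omega$ at $a$. There may be two sides. The Levi form of a side is computed with a defining function that is negative on it.\\

\noindent If $S\subset\C^N$ is a semialgebraic domain, there is a closed semialgebraic set $\Sigma\subset\pa S$ of real dimension at most $2N-2$ with the following property: near each point of $\pa S\sm\Sigma$, the set $\pa S$ is a smooth real algebraic hypersurface whose Levi form has constant rank. This follows from stratification, since the rank is a semialgebraic function. A linear projection $\Sigma\to\C^{N-1}$ has finite generic fiber. Hence, among the complex lines of any given direction, those that meet $\Sigma$ in a finite set are dense.\\

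\noindent We regard the graph $\Gamma$ of a proper holomorphic mapping as a subset of $\Omega_1\times\Omega_2$, where $\Omega_1,\Omega_2$ are the source and the target {\it in either order}. It is a connected manifold, and both of its projections are finite branched coverings. If $u$ is continuous and plurisubharmonic on $\Omega_1$, then
\[
u_*(y)=\max\{u(x):(x,y)\in\Gamma\}
\]
is continuous and plurisubharmonic on $\Omega_2$.

\begin{definition}
A pair $(a,b)\in\pa\Omega_1\times\pa\Omega_2$ is regular if there are a germ $M_1\subset\pa\Omega_1$ of a real analytic hypersurface at $a$ and a biholomorphic germ $g$ with $g(a)=b$ and $g(M_1)\subset\pa\Omega_2$, such that the graph of $g$ over one side of $M_1$ lies in $\Gamma$.
\end{definition}

\noindent This notion is symmetric in the two domains. Suppose only that $g$ is holomorphic near $a\in M_1$ and that its graph over a side lies in $\Gamma$. Then $g(M_1)\subset\pa\Omega_2$ by properness, and the Jacobian of $g$ does not vanish identically. So regular pairs accumulate at $(a,g(a))$.

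\begin{lemma}\label{levi}
Let $U$ be a side of $\Omega_1$ at $a$ whose Levi form has a negative eigenvalue at $a$. Let $(x_j,y_j)\in\Gamma$ with $x_j\in U$ and $x_j\to a$. Then $(y_j)$ is bounded, and for each of its limit points $b$, regular pairs accumulate at $(a,b)$.
\end{lemma}

\begin{proof}
For $1\le k\le N$, let $\pi_k(x,t)$ be the monic polynomial in $t$ whose roots are the $k$th coordinates of the points of $\Gamma$ over $x$, counted with multiplicity. By Levi's extension theorem, its coefficients extend holomorphically from $U$ to a ball $B'$ about $a$. Let $\tilde\Gamma\subset B'\times\C^N$ be the set of $(x,y)$ such that the $k$th coordinate of $y$ is a root of $\pi_k(x,\cdot)$ for every $k$. It contains the part of $\Gamma$ over $U\cap B'$, and it projects properly to $B'$ with finite fibers. Hence $(y_j)$ is bounded.

Take a small ball $B''$ about $b$, and shrink $B'$ so that $\tilde\Gamma$ misses $B'\times\pa B''$. The part of $\Gamma$ in $(U\cap B')\times B''$ is not empty and projects properly, hence surjectively, to the connected set $U\cap B'$. Off a proper analytic subset of $B'$, the set $\tilde\Gamma$ is locally a finite union of holomorphic graphs. Choose $a'\in\pa\Omega_1\cap B'$ off that subset. The part over $U$ of one of the graphs near $a'$ lies in $\Gamma\cap(U\times B'')$. Now apply the remark preceding the lemma.
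\end{proof}

\noindent Next let $U$ be a strongly pseudoconvex side of $\Omega$ at $a$. After shrinking $B$, we have $U=B\cap\{r<0\}$, where $r$ is a defining function of $M$ that is strictly plurisubharmonic near $\ov B$. Let $\chi\ge0$ be smooth, equal to $0$ near $a$ and to $1$ near $\pa B$. Fix a small $\varepsilon>0$, and for $p\in M\cap B$ put $c_p=\frac12\varepsilon\dist(p,\pa B)^2$. On $U$ define
\begin{equation}\label{barrier}
u_p(x)=\max\big(r(x)-\varepsilon|x-p|^2,\,-c_p\big),\qquad
\psi(x)=\max\big(r(x)-\varepsilon\chi(x),\,-\varepsilon/2\big).
\end{equation}
Extend these functions to $\Omega\sm U$ by the constants $-c_p$ and $-\varepsilon/2$. They are bounded, continuous, negative and plurisubharmonic on $\Omega$. Moreover:
\begin{itemize}
\item the set $\{u_p>-c_p\}$ is contained in $U$ and is relatively compact in $B$;
\item $u_p(x_j)\to0$ if and only if $x_j$ tends to $p$ from within $U$;
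\item $\psi=r$ on $U$ near $a$.
\end{itemize}
The next estimate is due to Sibony \cite{Si}. We include the proof because $\Omega$ is arbitrary.

\begin{lemma}\label{sibony}
There is a constant $C$ such that $|g'(0)|\le C|r(g(0))|^{1/2}$ for every holomorphic mapping $g$ from the unit disc to $\Omega$ with $g(0)\in U$ close enough to $a$.
\end{lemma}

\begin{proof}
Put $y=g(0)$ and $\eta^2=|r(y)|$. Let $\beta$ be smooth and nondecreasing, with $\beta(t)=t$ for $t\le1/2$ and $\beta(t)=1$ for $t\ge1$. Let $\ell(x)=\log\beta(|x-y|^2/\eta^2)$ on $U$, and let $\ell=0$ on $\Omega\sm U$. The complex Hessian of $\ell$ is at least $-C_1\eta^{-2}$, and $\ell$ vanishes where $|x-y|\ge\eta$. So $\ell+K\eta^{-2}\psi$ is negative and plurisubharmonic on $\Omega$, for a constant $K$ independent of $y$. By the maximum principle, its value at $g(\zeta)$ is at most $\log|\zeta|^2$. Letting $\zeta\to0$ gives $|g'(0)|^2\le e^K\eta^2$.
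\end{proof}

\noindent We shall use the following known results on hypersurfaces in $\C^N$, $N\ge2$.
\begin{itemize}
\item[(W)] A biholomorphic germ that maps one Levi nondegenerate real algebraic hypersurface to another is algebraic \cite{W}.
\item[(DP)] A continuous CR mapping between real analytic hypersurfaces of finite type, in particular strongly pseudoconvex ones, extends holomorphically to a neighborhood \cite{DP}.
\item[(F)] A real analytic hypersurface whose Levi form has constant nullity $k$ has a real analytic foliation by complex manifolds of dimension $k$ \cite{F}.
\item[(CM)] At a Levi nondegenerate point of a real analytic hypersurface, the germs of holomorphic vector fields with tangent real part form a finite dimensional real vector space \cite{CM}.
\end{itemize}

\noindent We also need two classical facts on Brownian motion (see \cite{Da}). Let $W_s$, $0\le s<\tau$, be planar Brownian motion, run until it leaves a bounded domain. Suppose that a holomorphic germ at $W_0$ with values in a domain $\Omega\subset\C^N$ can almost surely be continued along the path, with values $x_s\in\Omega$.
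\begin{itemize}
\item[(B1)] If $u$ is bounded, continuous and plurisubharmonic on $\Omega$, then $u(x_s)$ is a bounded submartingale. So it converges almost surely as $s\to\tau$, and the mean of the limit is at least $u(x_0)$.
\item[(B2)] Each coordinate of $x_s$ is a time-changed planar Brownian motion. So almost surely $x_s$ is either unbounded or convergent as $s\to\tau$. Since points are polar, if $x_0\ne0$ then $x_s\to0$ with probability zero.
\end{itemize}

\section{Strategy for the proofs of Theorems \ref{main} and \ref{alg}}

\noindent We begin with Theorem \ref{alg}, and treat the source and the target symmetrically.

\medskip
\noindent{\bf General Situation:} {\it $\Gamma\subset A\times S$ is the graph of a proper holomorphic mapping, in one direction or the other, between domains $A,S\subset\C^N$. The domain $S$ is semialgebraic. In a ball $B$ about a point $a$, the boundary of $A$ is a Levi nondegenerate real algebraic hypersurface $M$, and $U$ is a side of $A$ at $a$.}
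\medskip

\noindent It suffices to find one regular pair whose first point lies on $M$. Indeed, for the corresponding germ $g$ the set $g(M)$ is not contained in $\Sigma$, so $g$ is algebraic by (W). Then the connected manifold $\Gamma$ lies in an algebraic variety of dimension $N$.\\

\noindent If $U$ is not strongly pseudoconvex, Lemma \ref{levi} supplies a regular pair. Otherwise we shrink $B$ so that the functions \eqref{barrier} are defined, and proceed in three steps.

\begin{proposition}\label{p1}
Suppose that $U$ is strongly pseudoconvex. Then there are points $p\in M\cap B$ and $q\in\pa S\sm\Sigma$, a side $U'$ of $S$ at $q$, and a sequence $(x_j,y_j)\in\Gamma\cap(U\times U')$ that converges to $(p,q)$.
\end{proposition}

\begin{proposition}\label{p2}
For such a pair, the Levi form of $\pa S$ at $q$ is nondegenerate.
\end{proposition}

\begin{proposition}\label{p3}
Regular pairs accumulate at $(p,q)$.
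\end{proposition}

\noindent These are proved in Sections 4 and 5, and Theorem \ref{alg} follows from them.\\

\noindent Now let $f$ be as in Theorem \ref{main}, and put $N=n+1$. By Theorem \ref{alg}, $f$ is algebraic. The remaining task is to compare the translation fields of the two domains. Let $(A,A')$ be $(D_P,D_Q)$ or $(D_Q,D_P)$, and let $\hat\Gamma$ be the Zariski closure of $\Gamma\subset A\times A'$. There is an algebraic hypersurface $E\subset\C^N$ over whose complement $\hat\Gamma$ is a finite unbranched covering, with sheets that are graphs of locally biholomorphic mappings. A {\it branch} at a point of $\ov A\sm E$ is a germ $g$ of such a mapping whose graph over $A$ lies in $\Gamma$. Branches send $\pa A$ into $\pa A'$, and they continue to branches along all paths in $\ov A\sm E$. Any two branches are continuations of each other, because $\Gamma$ is a connected manifold.

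In particular the two boundaries are locally equivalent at generic points. Hence $P$ and $Q$ are both strictly plurisubharmonic on dense open sets. Section 6 contains the proof of the next statement, and deduces Theorem \ref{main} from it.

\begin{proposition}\label{p4}
The vector field $Z=g^*T$ does not depend on the branch $g$. For some $c>0$, either $Z=cT$ or $[T,[T,Z]]=cT$.
\end{proposition}

\section{A finite cluster value with nondegenerate Levi form}

\begin{proof}[Proof of Proposition \ref{p1}]
Consider the function $v=(u_a+c_a)_*$ on $S$. We have $0\le v<c_a$ and $\sup v=c_a$, so $v$ is not constant.

Suppose that $v$ tends to $0$ at every point of $\pa S\sm\Sigma$. Extended by zero outside $S$, it is then bounded, continuous and plurisubharmonic on $\C^N\sm\Sigma$. A bounded subharmonic function on the complement of a finite subset of $\C$ is constant. So $v$ is constant on every complex line that meets $\Sigma$ in a finite set. These lines are dense in every direction, and hence $v$ is constant on $S$. This is a contradiction.

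Therefore there are $q\in\pa S\sm\Sigma$ and $(x_j,y_j)\in\Gamma$ with $y_j\to q$ and $u_a(x_j)>-c_a$. The points $x_j$ lie in $U$ and in a compact subset of $B$. After passing to a subsequence, $x_j\to p\in B$ and all $y_j$ lie in one side $U'$. Properness gives $p\in M$.
\end{proof}

\noindent The next proof adapts the argument by which Remmert and Stein \cite{RS} and Pinchuk \cite{P} distinguish strongly pseudoconvex boundaries from boundaries foliated by complex curves. That argument uses boundary values of bounded functions. Here the sheets of $\Gamma$ over $U'$ may be unbounded, so we follow them one at a time along Brownian paths.

\begin{proof}[Proof of Proposition \ref{p2}]
Suppose that the Levi form is degenerate at $q$. Its rank is constant near $q$, so (F) applies. Write the leaves as graphs over the tangent space of the leaf through $q$. This gives a real analytic parametrization $Y(t,\xi,\zeta)$ of $\pa S$ near $q=Y(0,0,0)$, with $t\in\R^{2N-4}$, $\xi\in\R$ and $\zeta\in\C$, which is holomorphic in $\zeta$. We may choose it so that $\pa Y/\pa\xi$ is not complex tangential at the origin. Replace $\xi$ by a complex variable $\omega$. Then $Y(t,\omega,\zeta)$ is a diffeomorphism onto a neighborhood of $q$ in $\C^N$, and it is holomorphic in $(\omega,\zeta)$. After a change of sign, $\{\im\omega>0\}$ corresponds to $U'$.

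Fix a small $\delta>0$, and let $G=\{|\omega|<\delta,\ \im\omega>0\}$. Put $u=u_p$ and $c=c_p$. Let $\Lambda\subset S$ be the proper analytic subset over which $\Gamma\to S$ is branched. Moving $(x_j,y_j)$ slightly, we may assume that $y_j\notin\Lambda$. Write $y_j=Y(t_j,\omega_j,\zeta_j)$. Fix $j$ so large that $u(x_j)>-c/8$, and that Brownian motion $W_s$ started at $\omega_j$ leaves $G$ through the real axis with probability more than $3/4$. Put
\[
y(\omega,\zeta)=Y(t_j,\omega,\zeta_j+\zeta),\qquad \omega\in G,\ |\zeta|<\delta .
\]
If $y(\omega_j,\zeta)\notin\Lambda$, then $\{\omega\in G:y(\omega,\zeta)\in\Lambda\}$ is discrete, and $W_s$ almost surely avoids it. The path $y(W_s,\zeta)$ then has finitely many lifts to $\Gamma$. We identify the lifts with their projections to $A$. Both (B1) and (B2) apply to them.

Let $x_s$ be the lift of $y(W_s,0)$ that starts at $x_j$. Let $\mathcal E$ be the event that $W_s$ exits through the real axis and $\lim u(x_s)>-c/2$. By (B1) and Markov's inequality, the second condition fails with probability at most $1/4$. So $\mathcal E$ has probability at least $1/2$. On $\mathcal E$ the path $x_s$ eventually stays in $U$ and in a compact subset of $B$. By (B2) it converges almost surely to a random point $p'$, and $p'\in M\cap B$ by properness. Consider
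\[
v_s(\zeta)=(u_{p'})_*\big(y(W_s,\zeta)\big),\qquad |\zeta|<\delta .
\]
These functions are negative and subharmonic, and $v_s(0)\ge u_{p'}(x_s)\to0$. The mean value inequality shows that, almost surely on $\mathcal E$,
\begin{equation}\label{L1}
v_s\to0\quad\text{in } L^1(\{|\zeta|<\delta\})\quad\text{as } s\to\tau .
\end{equation}

Now fix $\zeta$ such that $y(\omega_j,\zeta)\notin\Lambda$ and $(x_j,y(\omega_j,\zeta))\notin\Gamma$. This excludes only countably many values. We claim that, almost surely on $\mathcal E$,
\begin{equation}\label{away}
\limsup_{s\to\tau}v_s(\zeta)<0 .
\end{equation}
If \eqref{away} fails, one of the lifts $x'_s$ of $y(W_s,\zeta)$ tends to $p'$ from within $U$ along a sequence of times. Along that sequence $u(x'_s)$ tends to $\lim u(x_s)>-c/2$, because $u$ is continuous up to $M$ on $U$. Discard the null sets in (B1) and (B2). By (B1), $u(x'_s)$ has a limit, so $x'_s$ eventually stays in the bounded set $\{u>-c\}$. By (B2), $x'_s$ converges, and its limit must be $p'$. Thus $x'_s-x_s\to0$. But $x'_s-x_s$ starts at a nonzero value, so by (B2) this has probability zero. The claim follows.

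By Fubini's theorem, there is a path in $\mathcal E$ for which \eqref{L1} holds and \eqref{away} holds for almost every $\zeta$. This is impossible, since convergence in $L^1$ implies convergence almost everywhere along a subsequence.
\end{proof}

\section{Extension near the pair $(p,q)$}

\begin{proof}[Proof of Proposition \ref{p3}]
If the Levi form of $U'$ has a negative eigenvalue at $q$, apply Lemma \ref{levi} with $\Omega_1=S$. Otherwise $U'$ is strongly pseudoconvex by Proposition \ref{p2}, and we use the localization argument of \cite{FR} and \cite{B}. The situation is now symmetric in the two domains. So we may name them in such a way that $\Gamma$ is the graph of $f:D\to D'$, the set $U$ is a side of $D$ at $p$, and $U'$ is a side of $D'$ at $q$. Let $d$ and $d'$ be the distances to $\pa D$ and $\pa D'$.

Take the function $\psi$ of \eqref{barrier} for the side $U$ and the point $p$. Then $\psi_*$ is negative and plurisubharmonic on $D'$. By the Hopf lemma, $d'(y)\le -C\psi_*(y)$ for $y\in U'$ near $q$. Hence there are balls $B_1$ about $p$ and $B_1'$ about $q$ such that
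\[
d'(f(x))\le -C\psi_*(f(x))\le -C\psi(x)\le C'd(x)
\]
whenever $x\in U\cap B_1$ and $f(x)\in U'\cap B_1'$. The ball of radius $d(x)$ about $x$ lies in $D$. Lemma \ref{sibony}, applied in $D'$, therefore gives
\begin{equation}\label{grad}
|df(x)|\le C''d(x)^{-1/2}\qquad\text{if } x\in U\cap B_1 \text{ and } f(x)\in U'\cap B_1' .
\end{equation}

Any two points of $U$ within a small distance $\eta$ of $p$ can be joined by a path in $U\cap B_1$ along which $\int d^{-1/2}|dx|=O(\eta^{1/2})$. To see this, move both points inward by a fixed multiple of $\eta$ and join the results by a segment. Take $\eta$ small, and let one of the points be $x_j$ with $j$ large. By \eqref{grad}, the image of the path has length $O(\eta^{1/2})$ as long as it stays in $U'\cap B_1'$. So it cannot reach $\pa B_1'$. It cannot meet $\pa D'$ either. Hence $f(x)\in U'\cap B_1'$ for all $x\in U$ near $p$.

Now \eqref{grad} holds at all these points, and so $f$ is H\"older continuous on $U$ near $p$. Its boundary values form a continuous CR mapping between strongly pseudoconvex real analytic hypersurfaces. By (DP) this mapping extends holomorphically near $p$, and the extension agrees with $f$ on $U$ by boundary uniqueness. The remark after Definition 2.1 completes the proof.
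\end{proof}

\section{The translation fields and the proof of Theorem \ref{main}}

\noindent Proposition \ref{p4} is symmetric in $P$ and $Q$, so in its proof we write $A=D_P$ and $A'=D_Q$, and allow $\Gamma$ to be a graph in either direction. Put
\[
M=\pa D_P,\qquad \rho=\im w-P(z),\qquad \rho'=\im w-Q(z).
\]
We use $z$ and $\xi=\re w$ as coordinates on $M$. Let $P(z,\ov\zeta)$ be the polarization of $P$. Subtracting a holomorphic polynomial from $w$, we may assume that $P(z,0)=0$.

Let $\cP$ be the finite dimensional space spanned by $1$ and the polynomials $P(\cdot,\ov\zeta)$, $\zeta\in\C^n$. Let $\Phi=(\phi_0,\dots,\phi_m)$ be a basis of $\cP$. Since $P$ is real, it is a Hermitian form in the $\phi_k$. Hence $d\Phi$ has rank $n$ wherever $P$ is strictly plurisubharmonic.\\

\noindent For a holomorphic vector field $Y=V+b\,\pa/\pa w$, where $V=\sum V_k\,\pa/\pa z_k$, put
\[
\theta(Y)=2i\,Y\rho=b-2i\,VP .
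\]
This function is holomorphic in $w$. Call $Y$ {\it tangent} if its real part is tangent to $M$, that is, if $\theta(Y)$ is real on $M$. We have $[T,Y]=\pa_wY$, and $\theta(\pa_wY)=\pa_\xi\theta(Y)$ on $M$. So $\pa_wY$ is tangent whenever $Y$ is.

Near a strongly pseudoconvex point, $Y$ is determined by the restriction of $\theta(Y)$ to $M$. Indeed, if this restriction vanishes, then $\theta(Y)$ vanishes identically. Differentiating in $\ov z$ gives $V=0$, and then $b=0$.

\begin{lemma}\label{normal}
Let $Y$ be a germ of a tangent field at a strongly pseudoconvex point of $M$, with $[T,Y]=\lambda T$ for some $\lambda\in\R$. Then $Y=V+(\lambda w+h)\,\pa/\pa w$, where $V$ and $h$ depend only on $z$, and
\begin{equation}\label{euler}
2\re(VP)=\lambda P+\im h,\qquad h\in\cP,\qquad V\cP\subset\cP .
\end{equation}
In particular, $Y$ has rational coefficients.
\end{lemma}

\begin{proof}
The form of $Y$ is clear, and the first identity says that $\theta(Y)$ is real on $M$. Let $z_0$ be the $z$-coordinate of the base point. Polarize the identity, and fix $\zeta$ near $z_0$. The derivatives of $P(\cdot,\ov\zeta)$ with respect to $\ov\zeta$ lie in $\cP$, so we obtain
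\[
VP(\cdot,\ov\zeta)-\frac{h}{2i}\in\cP .
\]
The left side is a polynomial in $\ov\zeta$, so this holds for all $\zeta\in\C^n$. Taking $\zeta=0$ gives $h\in\cP$, and then $V\cP\subset\cP$. Thus $V\Phi=L\Phi$ for a constant matrix $L$. Since $d\Phi$ has rank $n$ at $z_0$, Cramer's rule shows that $V$ is rational.
\end{proof}

\noindent When $\lambda=0$, the lemma shows that $\theta(Y)$ is a linear combination of the products $\phi_k\ov\phi_l$. It is then a real polynomial on $\C^n$.

\begin{lemma}\label{positive}
Let $Y$ be as in Lemma \ref{normal}, with $\lambda=0$. Suppose that $\theta(Y)\ge0$ on $\C^n$, and that the integral curves of $Y$ are algebraic functions of complex time. Then $Y=cT$ for some $c\ge0$.
\end{lemma}

\begin{proof}
Let $z(t)$ be an integral curve of $V$ with $z(0)$ near $z_0$. The function $\Phi(z(t))=e^{tL}\Phi(z(0))$ is entire and algebraic, so it is a polynomial in $t$. Hence
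\[
\mu(t)=P(z(t))\qquad\text{and}\qquad \vartheta(t)=\theta(Y)(z(t))
\]
are real polynomials on $\C$. The algebraic function $z(t)$ continues along all paths that avoid a certain finite set, and these formulas persist under continuation. It follows that $\mu$ is subharmonic and $\vartheta\ge0$ on all of $\C$.

Near $t=0$ we have $\vartheta=h(z(t))-2i\,\mu_t$. So $\vartheta_{\ov t}=-2i\,\mu_{t\ov t}$, and this polynomial identity holds everywhere. Write $t=t_1+it_2$. Taking imaginary parts gives
\[
\frac{\pa\vartheta}{\pa t_2}=-4\mu_{t\ov t}\le0 .
\]
A nonnegative monotone polynomial on $\R$ is constant. Hence $\mu_{t\ov t}=0$. At $t=0$ this says that the complex Hessian of $P$ vanishes on the vector $V(z(0))$, so $V(z(0))=0$. Thus $V=0$, and $h$ is a real constant by \eqref{euler}.
\end{proof}

\begin{lemma}\label{quadratic}
Let $g$ be a branch at a point of $M\sm E$. Then $Z=g^*T$ is tangent, and it is a polynomial of degree at most two in $w$. For $z$ near the $z$-coordinate of that point, $\theta(Z)(z,\xi)\ge0$ for all $\xi\in\R$.
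\end{lemma}

\begin{proof}
We have $\rho'\circ g=\nu\rho$ with $\nu>0$. Applying $Z$ to this identity gives
\begin{equation}\label{theta}
\theta(Z)=1/\nu\quad\text{on } M,
\end{equation}
so $Z$ is tangent. At a strongly pseudoconvex point, the tangent fields $\pa_w^kZ$, $k\ge0$, are linearly dependent by (CM). So $Z$ satisfies a linear differential equation in $w$ with constant coefficients, and it is entire in $w$. It is also algebraic, and hence it is a polynomial in $w$. By analytic continuation this holds for every branch.

Fix $z$ as in the statement. The line $\{z\}\times\C$ meets $E$ in a finite set. Put $\omega=w-iP(z)$. The function $\sigma(x)=\min\{\rho'(y):(x,y)\in\Gamma\}$ is positive and superharmonic on the half-plane $\im\omega>0$ of this line. The Hopf lemma, transferred from the disc, gives
\[
\sigma\ge \gamma\,\frac{\im\omega}{|\omega+i|^2}
\]
for some $\gamma=\gamma(z)>0$. Continue $g$ within the closed half-plane, avoiding $E$. The resulting branches all pull $T$ back to the same polynomial field $Z$, and they satisfy $\rho'\circ g\ge\sigma$. By \eqref{theta},
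\[
0<\theta(Z)(z,\xi)\le \gamma^{-1}(1+\xi^2)
\]
for all but finitely many $\xi\in\R$. So $\theta(Z)$ is a nonnegative polynomial of degree at most two in $\xi$. Then $\theta(\pa_w^3Z)=0$ on $M$, and therefore $\pa_w^3Z=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
Fix a branch $g$ at a strongly pseudoconvex point of $M\sm E$. By Lemma \ref{quadratic}, $Z$ is defined on $\Delta\times\C$ for a ball $\Delta\subset\C^n$.

We first show that $Z$ and $\pa_w^2Z$ have algebraic integral curves. On $\hat\Gamma$, each coordinate $x_k$ of $x$ satisfies a polynomial equation $R_k(x_k,y)=0$ of positive degree in $x_k$. Let $d$ bound the total degrees of the $R_k$. Consider the following property of a germ of a curve $x(t)$:
\begin{itemize}
\item[($*$)] for each $k$, the functions $t^ix_k(t)^l$ with $i+l\le d$ are linearly dependent.
\end{itemize}
It is preserved by locally uniform limits, by translations of $x$, and by rescaling of time. The set $(\Delta\times\C)\sm E$ is connected, so near each of its points $Z=\hat g^*T$ for some sheet $\hat g$ of $\hat\Gamma$. An integral curve of $Z$ starting there satisfies
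\[
R_k\big(x_k(t),\ \hat g(x(0))+(0,t)\big)=0 .
\]
For a dense set of initial points these relations are nontrivial. Hence all integral curves of $Z$ satisfy ($*$). So do those of the fields $2s^{-2}Z(z,w+s)$, which converge locally uniformly to $\pa_w^2Z$ as $s\to\infty$. Therefore the integral curves of $\pa_w^2Z$ satisfy ($*$) too.

If $\pa_w^2Z=0$, then $\theta(Z)$ is nonnegative and affine in $\xi$. It is thus independent of $\xi$, and $\pa_wZ=0$. In this case put $Y=Z$. Otherwise put $Y=\pa_w^2Z$. In both cases $Y$ is a nonzero tangent field that commutes with $T$. It is rational by Lemma \ref{normal}, so it is the same for every branch. Lemma \ref{quadratic}, applied at all points of $M\sm E$, shows that $\theta(Y)\ge0$ on a dense subset of $\C^n$, and hence everywhere. By Lemma \ref{positive}, $Y=cT$ with $c>0$.

It remains to show that $Z$ is independent of the branch when $\pa_w^2Z=cT$. By Lemma \ref{normal} with $\lambda=c$, the field $\pa_wZ$ is rational, so it is the same for every branch. Let $Z=Z_1,\dots,Z_l$ be the fields given by all the branches at our base point. The differences $Z-Z_k$ are tangent and commute with $T$, so they are rational as well. Thus $Z$ is the sum of a rational field and the average of the $Z_k$. Both summands are single-valued under continuation in $\ov A\sm E$, and hence so is $Z$.
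\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{p4} with $A=D_Q$. It gives a holomorphic vector field $X$ on $D_Q\sm E$ with $df(T)=X\circ f$. Since $f$ is proper and onto, $X$ is locally bounded on $D_Q$, so it extends holomorphically to $D_Q$. It is a polynomial in $w$ whose coefficients are entire algebraic functions of $z$. Hence it is a polynomial field. It is complete, because $t\mapsto f(z,w+t)$ is an integral curve that is defined for all real $t$.

We look for $\alpha\in\operatorname{Aut}(D_Q)$ with $\alpha^*X=\kappa T$ for some $\kappa>0$. If $X$ is a positive multiple of $T$, take $\alpha=\mathrm{id}$. If it is not, apply Proposition \ref{p4} in both directions, and carry the identity obtained on $D_P$ to $D_Q$ by $f$. With $H=[T,X]$ we get
\[
[T,H]=cT,\qquad [X,H]=-c'X,\qquad c,c'>0 .
\]
The Jacobi identity gives $0=[H,[T,X]]=(c'-c)H$, so $c'=c$. Thus $T,X,H$ span a copy of $\mathfrak{sl}_2(\R)$. Let $\tau_t$ and $\beta_s$ be the flows of $T$ and $X$. Then
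\[
\tau_1^*X=X+H+\frac c2\,T,\qquad \beta_s^*T=T-sH+\frac{cs^2}{2}\,X .
\]
For $s=-2/c$ we obtain $\tau_1^*X=\frac c2\,\beta_s^*T$. So $\alpha=\tau_1\circ\beta_{2/c}$ satisfies $\alpha^*X=\frac c2\,T$.

In either case $F=\alpha^{-1}\circ f$ is a proper mapping from $D_P$ to $D_Q$ with $dF(T)=\kappa T$. The slices $z=\mathrm{const}$ of $D_P$ are half-planes, so $F$ has the form \eqref{tri} with $\varphi$ and $h$ entire. By Theorem \ref{alg} they are algebraic, and hence they are polynomials. Since $F$ maps boundary to boundary, \eqref{PQ} holds.

Finally, suppose that $\varphi(z_j)$ is bounded, and define $w_j$ by
\[
\kappa w_j+h(z_j)=i\big(Q(\varphi(z_j))+1\big).
\]
By \eqref{PQ} the points $(z_j,w_j)$ lie in $D_P$, and their images lie in a compact subset of $D_Q$. So $(z_j)$ is bounded. Thus $\varphi$ is proper and $F$ is triangular.
\end{proof}

\section{Proof of Theorem \ref{cons}}

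\noindent Case (a): If \eqref{PQ} holds with a polynomial automorphism $\varphi$, then \eqref{tri} maps $D_P$ biholomorphically onto $D_Q$. Conversely, if $f$ is biholomorphic, then so is the triangular mapping $F$ given by Theorem \ref{main}. By \eqref{PQ}, $F$ maps the half-plane over $z$ onto the half-plane over $\varphi(z)$. So $\varphi$ is bijective. Its inverse is entire and algebraic, and hence polynomial.\\

\noindent Case (b): If only $Q$ is assumed to be strictly plurisubharmonic somewhere, the statement is to be read with $Q=P$, as it concerns self-mappings. Normalize $P$ as in Section 6, and write the self-mapping as $\alpha\circ F$. Polarizing \eqref{PQ} gives
\[
P\big(\varphi(z),\ov{\varphi(\zeta)}\big)=\kappa P(z,\ov\zeta)+\frac{h(z)-\ov{h(\zeta)}}{2i}.
\]
The proper mapping $\varphi$ is onto. Choosing $\zeta$ with $\varphi(\zeta)=0$ shows that $h\in\cP$, and then $\varphi^*\cP\subset\cP$. Since $\varphi^*$ is injective and $\cP$ is finite dimensional, $\varphi^*\cP=\cP$.

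Let $K\subset\C(z)$ be the field generated by $\cP$. Then $\varphi^*K=K$. The degree $[\C(z):K]$ is finite, because $d\Phi$ has generic rank $n$. So
\[
[\varphi^*\C(z):K]=[\varphi^*\C(z):\varphi^*K]=[\C(z):K],
\]
which forces $\varphi^*\C(z)=\C(z)$. Thus $\varphi$ is a proper mapping of degree one, that is, an automorphism of $\C^n$. Hence $F$ and $\alpha\circ F$ are automorphisms of $D_P$.\\

\noindent Case (c): Suppose that some proper mapping is not triangular. The proof of Theorem \ref{main} gives a polynomial field $H$, tangent to $\pa D_Q$, with $[T,H]=cT$ and $c>0$. Apply \eqref{euler} to $Q$ and the field $H/c$. It shows that $Q-2\re(VQ)$ is pluriharmonic, where $V$ is the $z$-component of $H/c$. \qed

\begin{thebibliography}{CM}

\bibitem[B]{B} F. Berteloot, {\it Attraction des disques analytiques et continuit\'e h\"old\'erienne d'applications holomorphes propres}, Banach Center Publ. {\bf 31} (1995), 91--98.

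\bibitem[CC]{CC} A. Chaouech, B. Coupet, {\it Applications holomorphes propres entre certains domaines polynomiaux rigides de $\C^2$}, C. R. Acad. Sci. Paris S\'er. I Math. (1996).

\bibitem[CM]{CM} S. S. Chern, J. K. Moser, {\it Real hypersurfaces in complex manifolds}, Acta Math. {\bf 133} (1974), 219--271.

\bibitem[CO]{CO} B. Coupet, N. Ourimi, {\it Proper holomorphic mappings between rigid polynomial domains in $\C^{n+1}$}, Publ. Mat. {\bf 45} (2001), 69--77.

\bibitem[CP]{CP} B. Coupet, S. Pinchuk, {\it Holomorphic equivalence problem for weighted homogeneous rigid domains in $\C^{n+1}$}, in: Complex Analysis in Modern Mathematics, FAZIS, Moscow, 2001.

\bibitem[Da]{Da} B. Davis, {\it Brownian motion and analytic functions}, Ann. Probab. {\bf 7} (1979), 913--932.

\bibitem[DF]{DF} K. Diederich, J. E. Forn\ae ss, {\it Applications holomorphes propres entre domaines \`a bord analytique r\'eel}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 307} (1988), 321--324.

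\bibitem[DP]{DP} K. Diederich, S. Pinchuk, {\it Regularity of continuous CR maps in arbitrary dimension}, Michigan Math. J. {\bf 51} (2003), 111--140.

\bibitem[E]{E} A. Edigarian, {\it On the extension of proper holomorphic mappings between domains with real-analytic boundaries}, arXiv:2612.38749 (2026).

\bibitem[FR]{FR} F. Forstneri\v c, J.-P. Rosay, {\it Localization of the Kobayashi metric and the boundary continuity of proper holomorphic mappings}, Math. Ann. {\bf 279} (1987), 239--252.

\bibitem[F]{F} M. Freeman, {\it Local complex foliation of real submanifolds}, Math. Ann. {\bf 209} (1974), 1--30.

\bibitem[O]{O} K. Oeljeklaus, {\it On the automorphism group of certain hyperbolic domains in $\C^2$}, Ast\'erisque {\bf 217} (1993), 193--216.

\bibitem[P]{P} S. Pinchuk, {\it Holomorphic inequivalence of some classes of domains in $\C^n$}, Math. USSR-Sb. {\bf 39} (1981), 61--86.

\bibitem[RS]{RS} R. Remmert, K. Stein, {\it Eigentliche holomorphe Abbildungen}, Math. Z. {\bf 73} (1960), 159--189.

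\bibitem[Sh]{Sh} R. Shafikov, {\it On boundary regularity of proper holomorphic mappings}, Math. Z. {\bf 242} (2002), 517--528.

\bibitem[Si]{Si} N. Sibony, {\it A class of hyperbolic manifolds}, in: Recent Developments in Several Complex Variables, Ann. of Math. Stud. {\bf 100}, Princeton, 1981, 357--372.

\bibitem[W]{W} S. M. Webster, {\it On the mapping problem for algebraic real hypersurfaces}, Invent. Math. {\bf 43} (1977), 53--68.

\end{thebibliography}

\end{document}
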